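# A direct proof that the coamoeba of a trinomial retracts onto its dimer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda and Yamazaki proved that the linear Hanany–Vegh algorithm assigns a unique dimer model to a lattice triangle, and that this graph is a deformation retract of the coamoeba of the corresponding trinomial. We give a short, self-contained proof that treats all triangles at once. The cells are found by rounding three numbers with sum zero, and the coamoeba by Cramer's rule. Uniqueness and the retraction are both linear interpolations. The same coordinates give direct proofs of the other theorems of their paper.

## 1. Introduction

Let $\Delta$ be a lattice triangle with vertices $v_1,v_2,v_3$, and put
$$W(z)=z^{v_1}+z^{v_2}+z^{v_3},\qquad z\in(\mathbb C^\times)^2 .$$
The *coamoeba* $C$ is the image of the curve $W^{-1}(0)$ in $T=\mathbb R^2/\mathbb Z^2$ under $\operatorname{Arg}z=\frac1{2\pi}(\arg z_1,\arg z_2)$. Feng, He, Kennaway and Vafa [FHKV] predicted that coamoebas are described by the dimer models of Hanany and Vegh [HV]. The main theorem of [UY] confirms this for triangles. We state it together with its refinements, and recall the definitions in §2.

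**Theorem A** ([UY, Theorems 1.2, 1.3 and 7.1]). *Let $\mathcal S$ be the arrangement of asymptotic boundaries of $C$, and let $G$ be its graph.*

1. *$\mathcal S$ is simple and admissible. Every simple admissible arrangement for $\Delta$ deforms to $\mathcal S$ through simple arrangements. Thus $G$ is, up to isotopy, the unique output of the linear Hanany–Vegh algorithm.*
2. *$G$ is a strong deformation retract of $C$.*
3. *$G$ is dual to the McKay quiver of $\Delta$.*
4. *$C$ is the union of the coloured cells and the vertices of $\mathcal S$. The fibre of $\operatorname{Arg}\colon W^{-1}(0)\to T$ over a vertex is an open interval. Over a coloured cell this map is a diffeomorphism, which preserves orientation for white cells and reverses it for black cells.*

Parts 1 and 2 make up the main theorem, Theorem 1.3 of [UY].

### Previous proofs

In [UY], uniqueness is proved by growing the arrangement triangle by triangle through a sequence of figures. The coamoeba is found in two stages. The line $1+z_1+z_2=0$ is cut into two discs and three intervals, whose images are listed, and the result is then pulled back along a finite covering of tori. The retraction, and the identification of the output with the McKay quiver of $\Delta$, are left to the reader.

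Later work treats parts of the statement in greater generality.

- Ruddat and Zharkov [RZ, Proposition 5] retract the closed coamoeba of a hyperplane onto a skeleton, in every dimension. They use the description of its complement as a zonotope, and inscribe that zonotope in a permutahedron. To deduce the main theorem one still needs the covering and part 1.
- Forsgård [F] gives a criterion for a dimer model to be a retract of a closed coamoeba, for any Newton polygon. It rests on Johansson's index map and on a count of the components of the complement.
- Holmes [H] proves the existence of admissible arrangements for several classes of polygons, including triangles.

### What is new

The contribution is the proof. Section 3 proves the main theorem from the definitions, with no cited result, no figure, no dissection of the curve and no reduction to a special triangle. The chief simplification is in uniqueness. Admissibility turns out to be one fixed system of linear inequalities on the positions of the lines, so convexity replaces the propagation argument. The retraction is a single formula in barycentric coordinates, and it works for both $C$ and its closure.

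Two known ideas are used. One is to test membership in a coamoeba by positive relations among the phases of the monomials [FJ, KZ]. The other is Johansson's index (see [F]), which appears below as the elementary sum $\sigma(a)$.

Section 4 completes parts 3 and 4. Section 5, which is not needed for Theorem A, proves the remaining theorem of [UY].

**Theorem B** ([UY, Theorem 1.1]). *For any convex lattice polygon $\Delta$, every output of the algorithm is isoradial and has characteristic polygon $\Delta$, up to translation.*

In [UY] this is deduced from theorems of Kenyon–Schlenker [KS] and of Gulotta and Ishii–Ueda [G, IU]. Our proof does not invoke these theorems.

## 2. Definitions and coordinates

Let $\Delta$ be a convex lattice polygon. Write $e_j$ for its side vectors, taken counterclockwise, $d_j$ for their lattice lengths, and $\nu_j$ for the primitive outward normals. An *arrangement for $\Delta$* consists of $d_j$ distinct oriented lines of direction $\nu_j$ on $T$, for each $j$. It is *simple* if no three lines meet. We lift arrangements to $\mathbb R^2$, which they divide into vertices, edges and open convex *cells*.

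A cell is *white* if it lies to the left of all its sides, and *black* if it lies to the right of all of them. In either case it is *coloured*. An arrangement is *admissible* if every edge bounds a coloured cell.

Consider a vertex of a simple admissible arrangement. Two of its four cells lie to the left of one line and to the right of the other, so they are uncoloured. The other two, which are opposite each other, must therefore be white and black. The *graph* of the arrangement has a node at the centroid of each coloured cell. For each vertex it has an edge, formed by the segments from that vertex to the two centroids. (In [UY] the centroids are joined by one straight segment. For triangles the two drawings coincide; see §3.)

The *linear Hanany–Vegh algorithm* picks one arrangement from each connected component of the space of simple arrangements, and outputs the graphs of the admissible ones. Along a path of simple arrangements the cells move continuously and keep their colours and incidences. So admissibility, and the graph up to isotopy, depend only on the component.

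Our coordinates on $\mathbb R^2$ are
$$x_j(\theta)=\langle e_j,\theta\rangle,\qquad\text{which satisfy}\qquad \sum_j x_j=0 .$$
The function $x_j$ is constant along a line of direction $\nu_j$ and **increases to its left**. Since $x_j(\mathbb Z^2)=d_j\mathbb Z$, a lifted arrangement is exactly a system of lines $x_j=c_j(k)$, $k\in\mathbb Z$, with
$$c_j(k)<c_j(k+1),\qquad c_j(k+d_j)=c_j(k)+d_j. \tag{1}$$
The *address* of a cell is the integer vector $a$ such that $c_j(a_j)<x_j<c_j(a_j+1)$ on the cell. We write $\sigma(a)=\sum_j a_j$.

## 3. Proof of the main theorem

Number the vertices of the triangle counterclockwise and put $e_i=v_{i+2}-v_{i+1}$, with indices modulo 3. Then $x=(x_1,x_2,x_3)$ identifies $\mathbb R^2$ with the plane $x_1+x_2+x_3=0$.

Parallel lines now have the same orientation, so a coloured cell cannot have two parallel sides. Hence *every coloured cell is a triangle with one side from each family*. In particular, the two coloured cells at a vertex are homothetic about it, so the edges of the graph are straight.

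The *asymptotic boundaries* are the coamoebas of the three binomials $z^{v_{i+1}}+z^{v_{i+2}}$, oriented by the outward normals. So $\mathcal S$ consists of the lines $x_i\in\frac12+\mathbb Z$, that is, $c_i(k)=k-\frac12$.

### Step 1. The cells of $\mathcal S$

Three elements of $\frac12+\mathbb Z$ cannot sum to zero, so $\mathcal S$ is simple. The address $a$ of a cell is obtained by rounding each $x_i$ to the nearest integer. Hence $|\sigma(a)|<\frac32$.

If $\sigma(a)=0$, the cell is a hexagon centred at $x=a$, and is uncoloured. If $\sigma(a)=\varepsilon=\pm1$, put
$$b_i=1+2\varepsilon(x_i-a_i),\qquad\text{so that}\qquad b_1+b_2+b_3=1. \tag{2}$$
The cell is given by $0<b_i<2$, so it is the open triangle with barycentric coordinates $b$. It is white for $\varepsilon=1$ and black for $\varepsilon=-1$. Crossing an edge changes $\sigma(a)$ by one, so every edge bounds such a triangle. Thus $\mathcal S$ is admissible.

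### Step 2. Uniqueness

Let $(c_i)$ be any simple admissible arrangement. For $a\in\mathbb Z^3$ put
$$F(a)=c_1(a_1)+c_2(a_2)+c_3(a_3).$$
Simplicity says exactly that $F$ never vanishes.

Every edge is a side of a coloured triangle. So along each line, the crossings with the other two families alternate. On the line $x_3=c_3(a_3)$, their $x_1$-coordinates form the increasing sequences
$$p_k=c_1(a_1+k),\qquad q_k=-c_2(a_2-k)-c_3(a_3).$$
Raising $k$ by one moves both $p_k$ and $q_k$ two crossings forward. Hence the sign of
$$p_k-q_k=F(a_1+k,\,a_2-k,\,a_3)$$
does not depend on $k$. The same holds for the other pairs of indices, so the sign of $F(a)$ depends only on $\sigma(a)$.

Now $F$ increases from $-\infty$ to $+\infty$ in each variable. After shifting the numbering of $c_1$, we therefore have
$$F(a)<0\ \text{ for }\sigma(a)\le1,\qquad F(a)>0\ \text{ for }\sigma(a)\ge2. \tag{3}$$
The arrangement $\mathcal S$ also satisfies (3), since there $F(a)=\sigma(a)-\frac32$. Conditions (1) and (3) are convex. So
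$$(1-t)\,c_i(k)+t\,(k-\tfrac12),\qquad 0\le t\le1,$$
is a path of simple arrangements ending at $\mathcal S$. This proves part 1.

### Step 3. The coamoeba

Write $z=\exp(\ell+2\pi\sqrt{-1}\,\theta)$ with $\ell,\theta\in\mathbb R^2$. Then
$$W(z)=\sum_i r_iu_i,\qquad r_i=e^{\langle v_i,\ell\rangle},\quad u_i=e^{2\pi\sqrt{-1}\langle v_i,\theta\rangle}.$$
The $v_i$ are affinely independent, so $\ell\mapsto(r_1:r_2:r_3)$ is a diffeomorphism onto the positive triples up to scale. Thus the fibre of the curve over $\theta$ is the set of positive relations among $u_1,u_2,u_3\in\mathbb C=\mathbb R^2$, up to scale. Cramer's rule gives the relation
$$\sum_i s_iu_i=0,\qquad s_i=\det(u_{i+1},u_{i+2})=\sin 2\pi x_i. \tag{4}$$

*Suppose $s\ne0$.* Then the $u_i$ span $\mathbb R^2$, and every real relation is a multiple of (4). So $\theta\in C$ exactly when the $s_i$ are all positive or all negative. This holds on a coloured cell, where $s_i=-\varepsilon\sin\pi b_i$ by (2). Conversely, if it holds, then $\theta$ lies in a cell and the three rounding errors $x_i-a_i$ have the same strict sign. So $\sigma(a)\neq0$ and the cell is coloured.

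*Suppose $s=0$.* Then all $x_i$ lie in $\frac12\mathbb Z$, and either none or two of them lie in $\frac12+\mathbb Z$. In the first case $u_1=u_2=u_3$ and the fibre is empty. The second case occurs exactly at the vertices of $\mathcal S$. There $u_{i+1}=u_{i+2}=-u_i$ for some $i$, and the fibre is the open interval $r_i=r_{i+1}+r_{i+2}$.

So $C$ is the union of the coloured cells and the vertices.

### Step 4. The retraction

In a closed coloured triangle, $G$ is the tripod joining the centroid to the corners. This is the set where the two smallest barycentric coordinates are equal. Let $\mu$ be the median of $b_1,b_2,b_3$. Raise the smallest coordinate to $\mu$ and renormalise:
$$R(b)_i=\frac{\max(b_i,\mu)}{\sum_j\max(b_j,\mu)}.$$
The map $R$ is continuous, takes values in the tripod, fixes the tripod, and keeps interior points interior. Hence $(1-t)b+tR(b)$ is a strong deformation retraction of the closed triangle onto the tripod, and it preserves the interior.

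The closed coloured triangles form a locally finite family. They meet only at corners, which stay fixed. So these homotopies glue continuously. The result is $\mathbb Z^2$-equivariant and descends to $T$. By Step 3 it is defined on $\overline C$ and preserves $C$. It retracts both onto $G$, which proves part 2. ∎

**Remark.** On the curve, the three monomials are the sides of a Euclidean triangle. Over a coloured cell its angles are $\pi b_i$, and (4) is the law of sines. The retraction makes this triangle isosceles.

## 4. The refinements

**Proof of part 3.** The group attached to $\Delta$ in [UY] is
$$A=\Big\{\alpha\in(\mathbb C^\times)^3:\ \alpha_1\alpha_2\alpha_3=1,\ \ \prod_i\alpha_i^{\langle v_i,m\rangle}=1\text{ for all }m\in\mathbb Z^2\Big\}.$$
Its McKay quiver has a vertex for each character $\chi$, and arrows $\chi\to\chi\pi_i^{-1}$, where $\pi_i(\alpha)=\alpha_i$. The character group is $\mathbb Z^3$ modulo $(1,1,1)$ and the vectors $(\langle v_i,m\rangle)_i$.

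The map $n\mapsto(n_3-n_2,\,n_1-n_3,\,n_2-n_1)$ sends $\mathbb Z^3$ onto $\Lambda=\{a\in\mathbb Z^3:\sigma(a)=0\}$, with kernel $\mathbb Z(1,1,1)$. It sends $(\langle v_i,m\rangle)_i$ to $x(m)$. So it identifies the character group with $\Lambda/x(\mathbb Z^2)$, and $\pi_1,\pi_2,\pi_3$ with
$$\lambda_1=(0,1,-1),\qquad\lambda_2=(-1,0,1),\qquad\lambda_3=(1,-1,0).$$

Each face of $G$ consists of one hexagon and the adjoining thirds of six triangles. By Step 1, the faces are therefore also indexed by $\Lambda/x(\mathbb Z^2)$. The hexagon centred at $a$ has corners $a\pm\lambda_i/2$, where it touches the hexagons centred at $a\pm\lambda_i$. So the dual edges join $a$ to $a-\lambda_i$.

Dual edges are oriented with the white node on the right. The vector $-\lambda_i$ points along $\nu_i$. The white triangle at the corner $a-\lambda_i/2$ has $b_i<1$, that is, $x_i<a_i$. So it lies on the right, and the arrows are $a\to a-\lambda_i$, as required. ∎

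**Proof of part 4.** Step 3 describes $C$ and the fibres over the vertices. It also gives a smooth inverse of $\operatorname{Arg}$ over each coloured cell, namely $(r_1:r_2:r_3)=(|s_1|:|s_2|:|s_3|)$. Only the orientation remains.

The pair $(z^{e_3},z^{-e_2})$ is a local holomorphic coordinate system, in which the curve is $(w,-1-w)$. So on the curve
$$4\pi^2\,dx_2\wedge dx_3=d\arg w\wedge d\arg(1+w)=\frac{-\operatorname{Im}w}{|w|^2|1+w|^2}\;d\operatorname{Re}w\wedge d\operatorname{Im}w .$$
The form $dx_2\wedge dx_3$ is positive on $T$, since $\det(e_2,e_3)>0$. Finally, $-\operatorname{Im}w$ has the sign of $-s_3$, which is $\varepsilon$. ∎

## 5. Proof of Theorem B

Fix a simple admissible arrangement (1) for a convex lattice polygon $\Delta$, and let $G$ be its graph.

### Isoradiality

We must redraw $G$ so that, in some flat metric on $T$, each face is inscribed in a unit circle whose centre lies in the face. We use de Bruijn's dualisation of grids [dB], and verify it by convex duality.

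Let $\varphi_j\colon\mathbb R\to\mathbb R$ be continuous with slope $k$ on $[c_j(k),c_j(k+1)]$. Put $f=\sum_j\varphi_j(x_j)/|e_j|$. This function is convex and grows quadratically, and its domains of linearity are the cells. On the cell with address $a$ its gradient is
$$P(a)=\sum_j a_jn_j,\qquad n_j=e_j/|e_j|.$$
For a cell, edge or vertex $\tau$, let $\tau^*$ be the convex hull of the gradients on the cells whose closures contain $\tau$. This is a point, a unit segment or a unit rhombus, respectively.

For each $p\in\mathbb R^2$, the set where $f-\langle p,\cdot\rangle$ is minimal is the closure of exactly one $\tau$. In terms of a small displacement $\eta$ from a point of a given $\tau$, this function is, up to a constant,
$$\langle P(a)-p,\eta\rangle+\sum\max(0,\langle n_j,\eta\rangle).$$
Here the sum runs over the zero, one or two lines containing $\tau$, and $a$ is the smallest adjacent address. So the minimum set is $\overline\tau$ exactly when $p=P(a)+\sum t_jn_j$ with all $0<t_j<1$. Hence the relative interiors of the $\tau^*$ partition the plane. They form a rhombus tiling dual to the arrangement.

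Translating $\tau$ by $m\in\mathbb Z^2$ translates $\tau^*$ by $Qm$, where $Q=\sum_je_je_j^{\mathsf T}/|e_j|$ is positive definite. Send the centroid of each $\tau$ to that of $\tau^*$, and extend linearly over the barycentric subdivision. This gives a homeomorphism from $T$ to the flat torus $\mathbb R^2/Q\mathbb Z^2$, which $Q^{-1}$ identifies with $T$.

Each edge of $G$ becomes the diagonal of a rhombus joining its white and black corners. Each face becomes the union of the half-rhombi around the point $P(a)$ of one uncoloured cell. This is a polygon whose corners all lie at distance one from the interior point $P(a)$, as required.

### The characteristic polygon

A perfect matching of $G$ is a periodic set $D$ of vertices containing exactly one corner of each coloured cell. Fix a reference matching $D_0$. On crossing an edge of $G$ with the black node on the right, the height function gains $1$ if the edge is in $D$ and loses $1$ if it is in $D_0$. Its increment under translation by $m\in\mathbb Z^2$ is $\langle h(D),m\rangle$. The *characteristic polygon* is the convex hull of the vectors $h(D)$.

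Let $L\subset T$ be a line of the arrangement, with direction $\nu$. Let $[\alpha,\beta]$ be the range of $\langle\cdot,\nu\rangle$ on $\Delta$. The line $L$ crosses $G$ exactly at the vertices on $L$, always with black on the right. So
$$\langle h(D),\nu\rangle=|D\cap L|-|D_0\cap L|. \tag{5}$$
By (1), $L$ meets the $j$-th family in $|\langle e_j,\nu\rangle|$ points, so it carries $2(\beta-\alpha)$ vertices. Consecutive vertices are corners of a common coloured cell. Therefore
$$|D\cap L|\le\beta-\alpha. \tag{6}$$

We now use the standard extremal matchings (see [G], [B, Chapter 4] and [H]). For a vector $\xi$ parallel to no $\nu_j$, let $D_\xi$ consist of the vertices at which $\xi$ lies in the positive cone of the two line directions. Around a coloured cell the direction of the sides makes one monotone full turn, so it passes $\xi$ exactly once. Thus $D_\xi$ is a perfect matching.

Let $v_\xi$ be the vertex of $\Delta$ maximising $\langle\cdot,\xi\rangle$. The crossings of $L$ with the $j$-th family belong to $D_\xi$ exactly when $\nu_j$ lies in the open cone spanned by $\xi$ and $-\nu$. The corresponding sides of $\Delta$ form a path from $v_\xi$ along which $\langle\cdot,\nu\rangle$ decreases to $\alpha$. Summing $|\langle e_j,\nu\rangle|$ over them gives
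$$|D_\xi\cap L|=\langle v_\xi,\nu\rangle-\alpha. \tag{7}$$

Take $D_0=D_{\xi_0}$ for some $\xi_0$. By (5), (6) and (7),
$$\langle v_{\xi_0}+h(D),\nu\rangle=\alpha+|D\cap L|\le\beta$$
for every outward normal $\nu$. So $v_{\xi_0}+h(D)\in\Delta$ for every $D$. For $D=D_\xi$, the same identity and (7) give $v_{\xi_0}+h(D_\xi)=v_\xi$, and every vertex of $\Delta$ arises in this way. The characteristic polygon is therefore $\Delta-v_{\xi_0}$. ∎

## References

- [B] N. Broomhead, *Dimer models and Calabi–Yau algebras*, arXiv:0901.4662.
- [dB] N. G. de Bruijn, *Algebraic theory of Penrose's non-periodic tilings of the plane I, II*, Indag. Math. 43 (1981), 39–66.
- [F] J. Forsgård, *On dimer models and coamoebas*, arXiv:1602.01826.
- [FHKV] B. Feng, Y.-H. He, K. D. Kennaway, C. Vafa, *Dimer models from mirror symmetry and quivering amoebae*, Adv. Theor. Math. Phys. 12 (2008), 489–545.
- [FJ] J. Forsgård, P. Johansson, *On the order map for hypersurface coamoebas*, arXiv:1205.2014.
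- [G] D. R. Gulotta, *Properly ordered dimers, R-charges, and an efficient inverse algorithm*, J. High Energy Phys. 10 (2008), 014.
- [H] D. Holmes, *Affine dimers from characteristic polygons*, PUMP J. Undergrad. Res. 5 (2022), 24–51.
- [HV] A. Hanany, D. Vegh, *Quivers, tilings, branes and rhombi*, J. High Energy Phys. 10 (2007), 029.
- [IU] A. Ishii, K. Ueda, *Dimer models and the special McKay correspondence*, arXiv:0905.0059.
- [KS] R. Kenyon, J.-M. Schlenker, *Rhombic embeddings of planar quad-graphs*, Trans. Amer. Math. Soc. 357 (2005), 3443–3458.
- [KZ] G. Kerr, I. Zharkov, *Phase tropical hypersurfaces*, arXiv:1610.05290.
- [RZ] H. Ruddat, I. Zharkov, *Tailoring a pair of pants*, arXiv:2001.08267.
- [UY] K. Ueda, M. Yamazaki, *A note on dimer models and McKay quivers*, arXiv:math/0605780.
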